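# Three explicit barriers for the speed of invasion in an advancing population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier and Hartung located, up to $O(\log t)$, the front of a trait invading a population that is itself advancing as a Fisher–KPP wave. We prove their theorem by comparing the solution with three explicit functions. Each comparison rests on one identity, checked by differentiation. The proof covers all parameters and gives slightly stronger bounds. It also shows that the printed formula for the speed must be corrected in the regime without acceleration.

## 1. The result

Let $0<\beta<\gamma<1$ and $a\in\mathbb R$. (In [BH] the parameters $\beta,\gamma$ are written $\tilde\beta,\tilde\gamma$.) Let $\omega$ be the critical Fisher–KPP wave:

$$
\tfrac12\omega''+\sqrt2\,\omega'+\omega(1-\omega)=0,\qquad \omega(-\infty)=1,\quad \omega(0)=\tfrac12,\quad \omega(+\infty)=0. \tag{1}
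$$

Let $w$ be the bounded solution of

$$
w_t=\tfrac12 w_{xx}+\Big(1-\beta-(1-\gamma)\,\omega(x+a-\sqrt2\,t)-\gamma w\Big)w,
\qquad w(0,x)=\Big(1-\frac\beta\gamma\Big)\mathbf 1_{x\le0}. \tag{2}
$$

Define

$$
r=\gamma-\beta,\qquad \mu=\sqrt{2(1-\gamma)},\qquad
\lambda=\min\{\sqrt2-\mu,\ \sqrt{2r}\},\qquad c=\frac\lambda2+\frac r\lambda .
$$

**Theorem.** *There are constants $K,M,\delta_0>0$ such that*

$$
w(t,x)\le K e^{-\lambda(x-ct)}\qquad\text{for all } t\ge0,\ x\in\mathbb R, \tag{3}
$$

$$
w(t,x)\ge\delta_0\qquad\text{for all } t\ge1,\ x\le ct-M\log t. \tag{4}
$$

*In particular, take $C_1=M$ and $C_2=2/\lambda$. For every $\delta\in(0,\delta_0)$ and every $t>\max(K,1)$,*

$$
w(t,\,ct-C_1\log t)>\delta,\qquad w(t,\,ct+C_2\log t+z)<1/t\quad\text{for all } z>0. \tag{5}
$$

### Relation to the statement of Bovier and Hartung

Theorem 2.1 of [BH], in the arXiv version, asserts (5) for large $t$ with the speed

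$$
u_c=\max\{u^*,\sqrt{2r}\},\qquad u^*=\sqrt2-\frac{\beta}{\sqrt2\,\gamma}\big(1+\sqrt{1-\gamma}\big).
$$

Put $\lambda_0=\sqrt2-\mu=\sqrt2\,\gamma/(1+\sqrt{1-\gamma})$. Since $\gamma=\sqrt2\lambda_0-\lambda_0^2/2$, we have

$$
u^*=\sqrt2-\frac\beta{\lambda_0}=\frac{\lambda_0}2+\frac r{\lambda_0}
=\sqrt{2r}+\frac{(\lambda_0-\sqrt{2r})^2}{2\lambda_0}. \tag{6}
$$

Moreover, $\lambda_0\le\sqrt{2r}$ exactly when $\beta\le\beta_*:=2(\gamma+\sqrt{1-\gamma}-1)$. Hence

$$
c=u^*\quad\text{if }\beta\le\beta_*,\qquad\qquad c=\sqrt{2(\gamma-\beta)}\quad\text{if }\beta>\beta_* .
$$

By (6), the printed maximum $u_c$ always equals $u^*$. This has two consequences.

* For $\beta\le\beta_*$ we have $c=u_c$, and (5) is the theorem of [BH] as printed.
* For $\beta>\beta_*$ we have $c<u_c$, and (3) shows that **the printed lower bound is false**. For example, $\gamma=3/4$ and $\beta=5/8$ give $c=1/2<3\sqrt2/8=u_c$.

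The two-case formula for $c$, with the same threshold $\beta_*$, is the one derived heuristically in [BH, §3.3]. The error lies in writing it as a maximum. Thus (5) is the intended theorem for all parameters.

### Previous results

The model and the prediction of acceleration are due to Venegas-Ortiz, Allen and Evans [VAE]. Holzer and Scheel [HS] proved an accelerated speed for a closely related system, and Girardin and Lam [GL] did so for competition systems. Both used sub- and supersolutions. Lam and Yu [LY] treated general shifting environments by Hamilton–Jacobi methods. These results locate fronts up to $o(t)$, and our $c$ agrees with the speed they give. See [LWY] for a survey.

For (2), the most precise result I know is the $O(\log t)$ theorem of [BH]. Its proof uses the Feynman–Kac formula, exact laws for occupation and last-passage times of Brownian bridges, two rounds of Laplace asymptotics, and a final growth argument. The logarithmic bounds in the non-accelerated case are left to the reader there.

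When $\omega$ is replaced by a step function, Lam and Wu [LW] prove more: the exact coefficient of $\log t$, and convergence to a wave profile. They extend Bramson's theory to growing domains and glue solutions across the jump. They note that their argument does not apply directly to smooth environments.

### What is new

The contribution is the short proof in Section 2. It uses only the maximum principle, the heat kernel and the classical tails of $\omega$. It needs no probability, asymptotic evaluation of integrals, eigenvalue problem, gluing, or earlier theorem on front positions.

The conclusions are also slightly stronger than those of [BH]. The upper bound (3) has no polynomial factor in $t$, and (4) holds on the whole half-line behind the front. Like [BH], we do not determine the optimal coefficient of $\log t$.

The plan for the lower bound follows Hamel, Nolen, Roquejoffre and Ryzhik [HNRR]: estimate the solution ahead of a moving line, then place a travelling wave under it behind the line. The simplification comes from the choice of barriers. The second barrier is a moving-frame form of the classical self-similar solution of the heat equation with an inverse-square potential. Such potentials occur in the study of KPP delays in [BHR]. Here one such potential absorbs both the tail of $\omega$ and the nonlinear term.

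## 2. Proof

### Notation and standard facts

The wave $\omega$ is decreasing, takes values in $(0,1)$, and satisfies

$$
\int_{-\infty}^0(1-\omega)<\infty,\qquad \omega(x)\le C(1+x)e^{-\sqrt2x}\quad(x\ge0). \tag{7}
$$

These are classical properties of the ODE (1); see [B]. They are also taken as known in [BH].

Put

$$
L=\partial_t-\tfrac12\partial_x^2,\qquad q(\xi)=1-\omega(\xi+a),\qquad g(t,x)=r+\tfrac{\mu^2}2\,q(x-\sqrt2\,t).
$$

Then $0\le q\le1$ and $q'\ge0$, and (2) reads

$$
Lw=(g-\gamma w)w .
$$

The solution is classical for $t>0$. Comparison with constants gives $0\le w\le(1-\beta)/\gamma$, so $|g-\gamma w|\le1$. In particular $L(e^tw)\ge0$. Duhamel's formula then gives, for some $\kappa>0$,

$$
w(1,x)\ge\kappa\int_x^\infty e^{-s^2/2}\,ds\ge\kappa\, e^{-(x_++1)^2/2},\qquad x_+=\max(x,0). \tag{8}
$$

**Maximum principle.** *Let $D$ be the half-plane $\{t>t_0\}$, with $t_0\ge 0$, or the part of it on one side of a line $x=\sigma t+x_0$. Let $Z\in C^{1,2}(D)$ be bounded below on bounded time intervals. Suppose that $LZ\ge BZ$ for a bounded function $B$, and that $\liminf Z\ge0$ at every point of $\partial D$. Then $Z\ge0$.*

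Indeed, for $N>\sup|B|$ and $\varepsilon>0$, the function $Y=e^{-Nt}Z+\varepsilon(x^2+2t)$ satisfies $LY>0$ wherever $Y<0$. So it cannot have a negative minimum on $D\cap\{t\le T\}$. Now let $\varepsilon\to0$.

### Step 1. The upper bound

Let $Q(\xi)=\int_{-\infty}^\xi q$, which is finite by (7). With $K=e^{\mu Q(0)}$, define

$$
U(t,x)=K\exp\Big(-\lambda(x-ct)-\mu\,Q(x-\sqrt2\,t)\Big).
$$

Then $U_t/U=\lambda c+\sqrt2\mu q$ and $U_{xx}/U=(\lambda+\mu q)^2-\mu q'$. Since $\lambda c=\lambda^2/2+r$,

$$
\frac{LU}{U}-g=\mu q\Big(\sqrt2-\lambda-\mu\,\frac{1+q}2\Big)+\frac\mu2\,q' .
$$

The right side is nonnegative, because $0\le q\le1$, $q'\ge0$ and $\lambda+\mu\le\sqrt2$. As $Lw\le gw$, we get $L(U-w)\ge g\,(U-w)$.

Also $U>0$ everywhere, and $U(0,x)\ge1$ for $x\le0$. The maximum principle gives

$$
w\le U\le Ke^{-\lambda(x-ct)},
$$

which is (3).

### Step 2. A lower bound on one line

We show that, along a suitable line $x=\sigma t$, the bound (3) is sharp up to a power of $t$. Set

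$$
(\sigma,\rho)=
\begin{cases}
(\sqrt2,\ 1-\beta)&\text{if }\beta\le\beta_*,\\
(\sqrt{2r},\ r)&\text{if }\beta>\beta_*.
\end{cases}
$$

In the first case $c=\sqrt2-\beta/\lambda$ by (6). In the second case $c=\sigma$. So in both cases

$$
\sigma\ge c,\qquad \rho-\tfrac12\sigma^2=-\lambda(\sigma-c). \tag{9}
$$

Put $y=x+2-\sigma t$, and work in $D=\{t>1,\ y>0\}$. In the first case $\rho-g=(1-\gamma)\,\omega(y-2+a)$, and in the second $\rho-g\le0$. By (3) and $\sigma\ge c$, in both cases

$$
\rho-(g-\gamma w)\le\omega(y-2+a)+Ke^{-\lambda(y-2)}.
$$

The right side is bounded for $y>0$ and decays exponentially. We can therefore fix an integer $n\ge2$ such that

$$
g-\gamma w\ \ge\ \rho-\frac{n(n-1)}{2y^2}\qquad\text{in }D. \tag{10}
$$

Define $V=fG$, where

$$
f=\Big(\frac yt\Big)^n=\Big(\frac{x+2}t-\sigma\Big)^n,\qquad
G=t^{-1/2}\exp\Big(\rho t-\frac{(x+2)^2}{2t}\Big).
$$

We have $LG=\rho G$ and $G_x=-\frac{x+2}tG$. Since $f$ depends only on $(x+2)/t$, we also have $f_t+\frac{x+2}tf_x=0$. Hence

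$$
LV=\rho V+G\Big(f_t+\frac{x+2}t f_x-\frac12f_{xx}\Big)=\Big(\rho-\frac{n(n-1)}{2y^2}\Big)V .
$$

By (10), $LV\le(g-\gamma w)V$ in $D$.

The function $V$ vanishes on $y=0$ and is bounded on bounded time intervals. At $t=1$,

$$
V(1,x)=(x+2-\sigma)^n e^{\rho-(x+2)^2/2}.
$$

So by (8) there is $\varepsilon>0$ with $\varepsilon V(1,x)\le w(1,x)$ for all $x\ge\sigma-2$. The maximum principle, with $B=g-\gamma w$, gives $w\ge\varepsilon V$ in $D$.

Now take $x=\sigma t$, that is, $y=2$. Using (9), we obtain, with $\varepsilon_1=\varepsilon\,2^ne^{-2\sigma-2}$,

$$
w(t,\sigma t)\ \ge\ \varepsilon_1\,t^{-n-1/2}\,e^{-\lambda(\sigma-c)t}\qquad(t\ge1). \tag{11}
$$

### Step 3. The lower bound behind the line

The last barrier is a rescaled copy of $\omega$. By (1),

$$
(e^{\sqrt2x}\omega)''=2e^{\sqrt2x}\omega^2 .
$$

Thus $e^{\sqrt2x}\omega$ is convex and tends to $0$ at $-\infty$, so it is nondecreasing. This means that $\omega+\omega'/\sqrt2\ge0$.

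Let $k=\lambda/\sqrt2$, so that $k^2\le r$ and $ck=(k^2+r)/\sqrt2$. For $\Phi(z)=\omega(kz)$, equation (1) gives

$$
\tfrac12\Phi''+c\,\Phi'+r\Phi=(r-k^2)\Big(\omega+\frac{\omega'}{\sqrt2}\Big)(kz)+k^2\Phi^2\ \ge\ k^2\Phi^2. \tag{12}
$$

Let $M=(n+\frac32)/\lambda$. For $0<\eta\le k^2/\gamma$, define

$$
W(t,x)=\eta\,\Phi(x-ct+M\log t)\qquad\text{on } D'=\{t>1,\ x<\sigma t\}.
$$

Using $\Phi'\le0$ and (12),

$$
LW=\eta\Big(\frac Mt\Phi'-c\,\Phi'-\frac12\Phi''\Big)\le\eta\,(r\Phi-k^2\Phi^2)\le rW-\gamma W^2 .
$$

Since $g\ge r$, we have $Lw\ge rw-\gamma w^2$. Therefore

$$
L(w-W)\ge\big(r-\gamma(w+W)\big)(w-W).
$$

It remains to check the two parts of $\partial D'$.

* On $t=1$, $x\le\sigma$, we have $W\le\eta$, while $w\ge\kappa e^{-(\sigma+1)^2/2}$ by (8).
* On $x=\sigma t$, $t\ge1$, the argument of $\Phi$ is $(\sigma-c)t+M\log t$, which is nonnegative and $O(t)$. By (7), with $C'$ independent of $t$ and $\eta$,
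$$
W(t,\sigma t)\le C'\eta\,t^{1-\lambda M}e^{-\lambda(\sigma-c)t}=C'\eta\,t^{-n-1/2}e^{-\lambda(\sigma-c)t}.
$$
By (11), this is at most $w(t,\sigma t)$ once $C'\eta\le\varepsilon_1$.

So for small $\eta$ we have $W\le w$ on $\partial D'$, and hence in $D'$ by the maximum principle.

Finally, let $t\ge1$ and $x\le ct-M\log t$. Then $x\le\sigma t$, and so

$$
w(t,x)\ge W(t,x)\ge\eta\,\Phi(0)=\eta/2 .
$$

This is (4), with $\delta_0=\eta/2$. The bounds (5) follow at once from (3) and (4). ∎

## 3. Remark: other environments

Steps 1 and 2 never use the differential equation for $q$. In Step 3, $\omega$ serves only as a barrier. The theorem therefore holds, with the same initial datum $(r/\gamma)\mathbf 1_{x\le 0}$, for

$$
Lw=\Big(r+\tfrac{\mu^2}2\,q(x-st)-\gamma w\Big)w,\qquad 0<r<\gamma,\quad \mu>0,\quad s\ge\sqrt{2r+\mu^2}.
$$

Here $q:\mathbb R\to[0,1]$ is any nondecreasing $C^1$ function with $\int_{-\infty}^0q<\infty$ and $1-q(\xi)=O(\xi^{-2})$ as $\xi\to+\infty$. The constants are $\lambda=\min\{s-\mu,\sqrt{2r}\}$ and $c=\lambda/2+r/\lambda$.

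To see this, replace $\sqrt2$ by $s$ in Step 1. In Step 2, the first case becomes $\lambda=s-\mu$, with $(\sigma,\rho)=(s,\ r+\mu^2/2)$. The identity in (9) follows by expanding $\mu^2=(s-\lambda)^2$, and it gives $\sigma\ge c$ because $s^2\ge2\rho$. The decay of $1-q$ gives (10). The bound (8) holds with a different $\kappa$, and Step 3 is unchanged.

## References

[B] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.

[BH] A. Bovier and L. Hartung, *The speed of invasion in an advancing population*, J. Math. Biol. 87 (2023); arXiv:2204.11072. Statements and numbering refer to the arXiv version.

[BHR] E. Bouin, C. Henderson and L. Ryzhik, *The Bramson delay in the non-local Fisher–KPP equation*, arXiv:1710.03628.

[GL] L. Girardin and K.-Y. Lam, *Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems*, Proc. London Math. Soc. 119 (2019).

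[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher–KPP equations*, Netw. Heterog. Media 8 (2013), 275–289.

[HS] M. Holzer and A. Scheel, *Accelerated fronts in a two-stage invasion process*, SIAM J. Math. Anal. 46 (2014), 397–427.

[LW] K.-Y. Lam and C.-H. Wu, *On the logarithmic correction of transition fronts in shifting environments*, arXiv:2509.11521.

[LWY] K.-Y. Lam, C.-H. Wu and X. Yu, *Invasion fronts in shifting habitats and competition systems: a Hamilton–Jacobi approach and nonlocal effects*, arXiv:2607.29001.

[LY] K.-Y. Lam and X. Yu, *Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments*, J. Math. Pures Appl. 167 (2022); arXiv:2101.06698.

[VAE] J. Venegas-Ortiz, R. J. Allen and M. R. Evans, *Speed of invasion of an expanding population by a horizontally transmitted trait*, Genetics 196 (2014), 497–507.
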